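# The exact density of $\ell_1$-sets in orbits and the mean dimension of affine actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerr and Li proved that an isometric automorphism of a Banach space has positive entropy exactly when some orbit is equivalent to the $\ell_1$ basis along a set of positive density. We sharpen this equivalence to an identity: the optimal density is the mean dimension of the dual ball, divided by two for complex scalars. More generally, for every affine action of an infinite sofic group on a compact convex metrizable set with a fixed point, four quantities coincide. They are the sofic mean dimension, the metric mean dimension of an explicit metric, an interpolation density, and a von Neumann dimension. The sofic entropy is $0$ or $\infty$ according to whether this number vanishes. In particular, neither invariant depends on the sofic approximation. We deduce a sofic substitute for the Glasner–Weiss theorem, and show that its classical form fails for every nonamenable sofic group.

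## 1. Introduction

### Previous results

Let $\alpha$ be an isometric automorphism of a Banach space $X$. Let $T_\alpha$ be the induced weak$^*$ homeomorphism of the dual unit ball $B_{X^*}$. Building on Glasner and Weiss [GW], Kerr and Li [KL1, Theorem 3.5] proved that the following are equivalent:

- the contractive approximation entropy $\mathrm{hc}(\alpha)$ is positive;
- $h_{\rm top}(T_\alpha)>0$;
- $h_{\rm top}(T_\alpha)=\infty$;
- for some $x\in X$ and some $I\subseteq\mathbb Z$ of positive density, $(\alpha^nx)_{n\in I}$ is equivalent to the $\ell_1$ basis;
- $T_\alpha$ has positive entropy on a given closed invariant subset of $B_{X^*}$ that norms $X$ up to a constant.

Their proof does not determine how large the density can be.

The strongest later results known to me concern the simplex $\mathcal M(Z)$ of probability measures on a compact $G$-space $Z$, with $G$ amenable. Burguet and Shi [BS] proved for $G=\mathbb Z$ that $h_{\rm top}(Z)>0$ forces $\mathcal M(Z)$ to have infinite mean dimension. Shi and Zhang [SZ] extended this to amenable groups. H. Li and K. Liu [LL1] determined the IE-tuples of $\mathcal M(Z)$, using the independence theory of [KL2].

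Three other lines of work are relevant.

- Mean dimension is realized as a metric mean dimension for $\mathbb Z$-actions with the marker property [LT]. Actions with a fixed point do not have this property.
- Sofic mean dimension can depend on the sofic approximation, even for mixing actions, by X. Li and Z. Liu [LL2].
- The comparison of mean dimension with von Neumann dimension goes back to Gromov [Gr]. Exact formulas for algebraic actions were proved by Li and Liang [LiL] and by Hayes [Ha].

### New results

Our first theorem is in the setting of [KL1]. The density of $I\subseteq\mathbb Z$ is $\operatorname{dens}I=\lim_n|I\cap[-n,n]|/(2n+1)$, when the limit exists.

**Theorem A.** *Let $\alpha$ be an isometric automorphism of a separable complex Banach space $X$. Then*
$$\operatorname{mdim}(T_\alpha)=2\sup\Big\{\sum_{j=1}^k\operatorname{dens}I_j:\ (\alpha^nx_j)_{j\le k,\ n\in I_j}\text{ is equivalent to the }\ell_1\text{ basis}\Big\},$$
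*where the supremum is over all $k$, all $x_1,\dots,x_k\in X$, and all sets $I_j$ having a density. One may fix the tuple $(x_j)$ if its orbits span a dense subspace. For real scalars the factor $2$ is omitted. In particular, $\mathrm{hc}(\alpha)>0$ if and only if $\operatorname{mdim}(T_\alpha)>0$.*

Thus, for a vector $x$ in any complex Banach space, the supremum of the densities of its $\ell_1$-isomorphism sets is $\frac12\operatorname{mdim}(B_{X_x^*})$. Here $X_x$ is the closed span of the orbit of $x$. Section 6 proves the density formula for all countably infinite amenable groups.

For the general theorem, let a countably infinite group $G$ act by linear isometries on a separable real Banach space $X$. It acts on $X^*$ by $(gq)(x)=q(g^{-1}x)$. Let $Q\subseteq B_{X^*}$ be weak$^*$ compact, convex and invariant. Every continuous affine action on a metrizable compact convex subset of a locally convex space has this form: take for $X$ the continuous affine functions.

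We assume that $Q$ has a fixed point, as $B_{X^*}$ does. Otherwise $Q$ has no invariant probability measure, and its sofic entropy and mean dimension are $-\infty$ [Li, Remark 2.6].

Let $\mathbf x=(x_1,\dots,x_k)$ be a tuple in the unit ball of $X$, and let $[k]=\{1,\dots,k\}$. For $p=(g,j)\in G\times[k]$ put $x_p=gx_j$. The group acts on $G\times[k]$ by left translation.

**Interpolation density.** An *interpolating law* for $\mathbf x$ at scale $t>0$ is the law of a random triple
$$(q^+,q^-,s)\in Q\times Q\times\{-1,0,1\}^{G\times[k]}$$
satisfying two conditions:

- **(a)** Almost surely, $(q^+-q^-)(x_p)=2ts_p$ for all $p\in S:=\operatorname{supp}s$.
- **(b)** The law of $s$ is unchanged by flipping the sign of any one coordinate. Equivalently, given $S$, the signs on $S$ are independent and uniform.

Its *intensity* is $\sum_j\mathbb P((e,j)\in S)$. Let $D(Q,\mathbf x)$ be the supremum of the intensities of $G$-invariant interpolating laws, over all scales. Put $D(Q)=\sup_{\mathbf x}D(Q,\mathbf x)$.

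If a finite set lies in $S$ with positive probability, then every sign pattern on it occurs with positive probability. Hence, almost surely,
$$\Big\|\sum_{p\in S}c_px_p\Big\|\ge t\sum_{p\in S}|c_p|\quad\text{for all finitely supported real }c.\tag{1}$$
So $S$ indexes a random $\ell_1$-subset of the orbits.

**Von Neumann dimension.** Let $\Omega=[0,1]^G$, with product Lebesgue measure and the action $(g\omega)(h)=\omega(g^{-1}h)$. A *Bernoulli map* is an almost everywhere equivariant Borel map $\Phi:\Omega\to Q$. It defines an equivariant operator into the mean-zero functions,
$$T_\Phi:X\to L^2_0(\Omega),\qquad T_\Phi x=\Phi(\cdot)(x)-\mathbb E\,\Phi(x).$$
Put
$$\Delta(Q)=\sup_\Phi\dim_G\overline{T_\Phi X},\qquad \Delta(Q,\mathbf x)=\sup_\Phi\dim_G\overline{\operatorname{span}}\{T_\Phi x_p:p\in G\times[k]\}.$$

**The metric.** Fix a sequence $(y_j)$ in the unit ball of $X$ with dense span, and metrize $Q$ by
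$$\rho(q,q')=\sup_{j\ge1}2^{-j^2}|(q-q')(y_j)|.\tag{2}$$

**Theorem B.** *Let $G$ be sofic. For every sofic approximation $\Sigma$,*
$$\operatorname{mdim}_\Sigma(Q)=\lim_{\varepsilon\to0}\frac{h^\varepsilon_\Sigma(Q,\rho)}{\log(1/\varepsilon)}=D(Q)=\Delta(Q).$$
*Moreover $D(Q,\mathbf x)=\Delta(Q,\mathbf x)$ for every $\mathbf x$, and the following are equivalent:*

1. $h_\Sigma(Q)>0$;
2. $h_\Sigma(Q)=\infty$;
3. $\operatorname{mdim}_\Sigma(Q)>0$;
4. *some invariant interpolating law has positive intensity;*
5. *some Bernoulli map into $Q$ is not almost everywhere constant.*

*In particular, $h_\Sigma(Q)$ and $\operatorname{mdim}_\Sigma(Q)$ do not depend on $\Sigma$.*

The implication (5)$\Rightarrow$(1) also follows from Kerr's theorem [Ke] that Bernoulli actions have completely positive entropy.

**Theorem C.** *Let $G$ be countably infinite and sofic.*

1. *Let $Z$ be a compact metrizable $G$-space with an invariant probability measure. For every $\Sigma$,*
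$$h_\Sigma(\mathcal M(Z))=\operatorname{mdim}_\Sigma(\mathcal M(Z))\in\{0,\infty\}.$$
*The value is $\infty$ exactly when some invariant measure on $Z$ has a nonproduct joining with $\Omega$. This holds whenever $Z$ has positive entropy for some sofic approximation.*
2. *If $G$ is nonamenable, there is such a $Z$ with $h_\Sigma(Z)=0$ and $\operatorname{mdim}_\Sigma(\mathcal M(Z))=\infty$ for every $\Sigma$.*

Thus the Glasner–Weiss implication $h(Z)=0\Rightarrow h(\mathcal M(Z))=0$ characterizes amenability among infinite sofic groups. Taking $X=C(Z)$ shows that the norming-set condition of [KL1] cannot be added to Theorem B for any nonamenable $G$.

## 2. Preliminaries

### Sofic invariants

Let $\Sigma=(\sigma_\nu:G\to\operatorname{Sym}(d_\nu))_\nu$ be a sofic approximation. We usually omit $\nu$, and write $a\cdot g=\sigma(g^{-1})a$ for $a\in[d]$.

For finite $E\subseteq G$, call $a$ *$E$-good* if $a\cdot e=a$, the map $g\mapsto a\cdot g$ is injective on $E$, and $(a\cdot g)\cdot h=a\cdot(gh)$ for $g,h\in E$. The proportion of $E$-good points tends to $1$. For a function $\omega$ on $[d]$, define $\omega^a(g)=\omega(a\cdot g)$.

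For a compact metric $G$-space $(Z,\rho)$, let $\rho_2$ and $\rho_\infty$ be the root-mean-square and maximum metrics on $Z^{[d]}$. For finite $F\subseteq G$ and $\delta>0$, put
$$\operatorname{Map}(F,\delta,\sigma)=\{\varphi\in Z^{[d]}:\rho_2(\varphi\circ\sigma(g),g\varphi)\le\delta\text{ for all }g\in F\}.$$
The *rate* of a quantity $f(F,\delta,\sigma)$ is
$$\inf_{F,\delta}\limsup_\nu f(F,\delta,\sigma_\nu)/d_\nu.$$

Let $h^\varepsilon_\Sigma(Z,\rho)$ be the rate of the logarithm of the largest size of a $(\rho_\infty,\varepsilon)$-separated subset of $\operatorname{Map}$. The sofic entropy is $h_\Sigma=\sup_\varepsilon h_\Sigma^\varepsilon$. Using $\rho_2$ instead gives the same supremum [KL3, Chapter 10].

For a finite open cover $\mathcal U$ of $Z$, consider the rate of the least order of a finite open refinement of $\mathcal U^d|_{\operatorname{Map}}$. Its supremum over $\mathcal U$ is $\operatorname{mdim}_\Sigma(Z)$. We use the inequality [Li, Section 6]
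$$\operatorname{mdim}_\Sigma(Z)\le\liminf_{\varepsilon\to0}h^\varepsilon_\Sigma(Z,\rho)/\log(1/\varepsilon).\tag{3}$$
For infinite amenable groups, $\operatorname{mdim}_\Sigma$ is the usual mean dimension [Li, Theorem 3.1].

Call a sequence of random maps $\varphi:[d]\to Q$ *asymptotically equivariant* if $\mathbb E\rho_2(\varphi\circ\sigma(g),g\varphi)^2\to0$ for every $g$. Evaluation at $x\in X$ is bounded and uniformly continuous on $Q$, so such a sequence satisfies
$$\frac1d\sum_a\mathbb E\,|\varphi(a)(gx)-\varphi(a\cdot g)(x)|^2\to0\qquad(g\in G,\ x\in X).\tag{4}$$

### Von Neumann dimension

For an equivariant positive operator $P$ on real $\ell^2(G\times J)$, with $J$ countable, write
$$\operatorname{tr}_GP=\sum_jP((e,j),(e,j)).$$
The dimension $\dim_G$ of a closed invariant subspace is the trace of its projection. It is invariant under equivariant isometries, monotone, positive on nonzero spaces, and continuous along increasing unions. It does not increase on passing to the closed image under a bounded equivariant map. These facts follow from [Lü, Chapter 1] by complexification.

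Choose an orthonormal basis of $L^2[0,1]$ consisting of bounded Borel functions and containing $1$. Its nonconstant finite tensor products form an orthonormal basis of $L^2_0(\Omega)$. The group permutes this basis with finite stabilizers. Take one element from each orbit and divide it by the square root of the order of its stabilizer.

This gives bounded mean-zero functions $u_1,u_2,\dots$, each depending on finitely many coordinates, with
$$\sum_{g,j}\langle f,gu_j\rangle^2=\|f\|^2\ \ (f\in L^2_0),\qquad \langle u_j,gu_l\rangle\ge0,\qquad\sum_{g,l}\langle u_j,gu_l\rangle=1.\tag{5}$$
In particular, $L^2_0(\Omega)$ embeds equivariantly in $\ell^2(G\times\mathbb N)$, so $\dim_G$ is defined for its closed invariant subspaces $V$.

Suppose that $(w_j)$ satisfies $\sum_{g,j}\langle f,gw_j\rangle^2\le C\|f\|^2$ for all $f$. Let $A:V\to\ell^2(G\times\mathbb N)$ be given by $Af=(\langle f,gw_j\rangle)_{g,j}$. Then $AA^*$ is at most $C$ times the projection onto $\overline{AV}$, and it equals that projection when $A$ is isometric. Taking traces gives
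$$\sum_j\|P_Vw_j\|^2\le C\dim_GV,\qquad\sum_j\|P_Vu_j\|^2=\dim_GV.\tag{6}$$

## 3. Convex subsets of the cube

Write $\operatorname{rk}_\theta M$ for the number of singular values of a matrix $M$ that are at least $\theta$. The trace of a square matrix is at most the sum of its singular values, so
$$\operatorname{tr}M\le\sqrt{\operatorname{rk}_\theta M}\,\|M\|_{HS}+\theta\operatorname{rank}M.\tag{7}$$

Let $K\subseteq[-1,1]^n$ be nonempty, compact and convex. We compare three measures of its size.

- A set $S\subseteq[n]$ is *$t$-shattered* if the coordinate projection $\pi_SK$ contains a translate of $[-t,t]^S$. Let $\operatorname{cub}_tK$ be the largest size of such a set.
- Let $N_\varepsilon(K)$ be the largest size of a subset of $K$ with pairwise sup-norm distances at least $\varepsilon$.
- The *Gaussian rank* $\operatorname{gr}_\theta K$ is the maximum of $\operatorname{rk}_\theta\mathbb E[Y(\xi)\xi^T]$. Here $\xi$ is a standard Gaussian vector of any finite dimension, and $Y$ is any Borel map into $K$.

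Bessel's inequality gives $\|\mathbb E[Y\xi^T]\|_{HS}^2\le n$.

Put $\kappa=\sqrt{2/\pi}>1/2$. If $S$ is $t$-shattered, choose $Y$ on $\mathbb R^S$ with $\pi_SY(\xi)=c+t\operatorname{sign}\xi$. Then $\pi_S\mathbb E[Y\xi^T]=\kappa t\,\mathrm{Id}$, so
$$\operatorname{gr}_{t/2}K\ge\operatorname{cub}_tK.\tag{8}$$

We need a converse in which the proportion of coordinates lost is arbitrarily small.

**Proposition 3.1.** *For all $\theta,\eta>0$ there is $t>0$ such that $\operatorname{cub}_tK\ge\operatorname{gr}_\theta K-\eta n$ for all $n$ and $K$.*

The first ingredient is a Sauer–Shelah lemma of the type proved in [HL].

**Lemma 3.2.** *For $0<\varepsilon\le1$, we have $N_\varepsilon(K)\le4^n(4/\varepsilon)^{\operatorname{cub}_{\varepsilon/2}K}$.*

*Proof.* Let $I$ be a finite interval of integers. Say that $A\subseteq I^n$ *splits* a pair $(S,z)$, with $S\subseteq[n]$ and $z\in I^S$, if every subset of $S$ equals $\{p\in S:a_p\ge z_p\}$ for some $a\in A$.

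We claim that $A$ splits at least $|A|$ pairs. This is clear for $n=0$. For the induction step, let $A'$ be the projection of $A$ to the first $n-1$ coordinates, and put
$$A_c=\{u:(u,c)\in A\text{ and }(u,c')\in A\text{ for some }c'<c\}.$$
Then $|A|=|A'|+\sum_c|A_c|$. Every pair split by $A'$ is split by $A$. If $A_c$ splits $(S,z)$, then $A$ splits $(S\cup\{n\},(z,c))$. These pairs are all distinct, which proves the claim.

The map $y\mapsto(\lfloor y_p/\varepsilon\rfloor)_p$ is injective on an $\varepsilon$-separated subset of $K$. Its values lie in $I^n$ for an interval with $|I|\le4/\varepsilon$. Fixing the parity of each coordinate, we obtain a set $A$ of at least $2^{-n}N_\varepsilon(K)$ such images.

Suppose that $A$ splits $(S,z)$. For $p\in S$, let $w_p\in\{z_p-1,z_p\}$ have the parity not used by $A$ in coordinate $p$. Put $c_p=(w_p+\frac12)\varepsilon$. For each $s\in\{\pm1\}^S$ there is then $y\in K$ with $s_p(y_p-c_p)\ge\varepsilon/2$ on $S$. So the support function of $\pi_SK-c$ is at least $\frac\varepsilon2\|\cdot\|_1$. By convexity, $S$ is $\varepsilon/2$-shattered.

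Hence $|A|\le2^n|I|^{\operatorname{cub}_{\varepsilon/2}K}$. ∎

The second ingredient isolates the linear part of a function by a signed combination of noise operators. This device is familiar from Pisier's work on $K$-convexity [Pi].

**Lemma 3.3.** *For $m\in\mathbb N$ and $\theta>0$ there is $C=C(m,\theta)$ such that, for $0<\varepsilon<1$,*
$$\log N_\varepsilon(K)\ge\frac m{m+1}\,\operatorname{gr}_\theta K\,\log\frac1\varepsilon-Cn.$$

*Proof.* The Rogers–Shephard inequality [RS] gives $\operatorname{vol}(L-L)\le4^n\operatorname{vol}L$ for every convex body $L\subseteq\mathbb R^n$. Take $L=K+[-\varepsilon,\varepsilon]^n$. It is covered by $N_\varepsilon(K)$ cubes of side $4\varepsilon$, while $L-L$ contains $N_{4\varepsilon}(K-K)$ disjoint open cubes of that side. Thus
$$N_{4\varepsilon}(K-K)\le4^nN_\varepsilon(K).\tag{9}$$

Choose $Y$ such that $M=\mathbb E[Y\xi^T]$ has $\operatorname{rk}_\theta M=r:=\operatorname{gr}_\theta K$. The degree-one Hermite component of $Y$ is $M\xi$. For $0\le u\le1$, let
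$$U_uY(\xi)=\mathbb E_{\xi'}Y(u\xi+\sqrt{1-u^2}\,\xi'),$$
where $\xi'$ is an independent copy of $\xi$. This function takes values in $K$. The operator $U_u$ multiplies the degree-$j$ Hermite component by $u^j$.

By invertibility of the Vandermonde matrix, there are $c_0,\dots,c_m$ with
$$\sum_lc_l(l/m)^j=\mathbf 1_{j=1}\qquad(0\le j\le m).$$
Put $A=\sum_l|c_l|$, $\tau=\varepsilon^{1/(m+1)}$, and
$$\widetilde Y=\frac2A\sum_lc_lU_{\tau l/m}Y,\qquad \Gamma=\frac{2\tau}AM\xi.$$
Since $\sum_lc_l=0$, we have $\widetilde Y\in K-K$.

In degrees at most $m$, the Hermite expansion of $\widetilde Y$ equals $\Gamma$. Each higher component of $Y$ has been multiplied by a number of modulus at most $2\tau^{m+1}=2\varepsilon$. Therefore
$$\mathbb E\|\widetilde Y-\Gamma\|_2^2\le4\varepsilon^2n.$$
With probability at least $3/4$, the vector $\Gamma$ is thus within Euclidean distance $4\varepsilon\sqrt n$ of $K-K$. It is then within $8\varepsilon\sqrt n$ of a fixed maximal $4\varepsilon$-separated subset of $K-K$.

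In a suitable orthonormal basis, $\Gamma$ has $r$ independent Gaussian coordinates of standard deviation at least $2\tau\theta/A$. Bounding their densities gives, for every $z$,
$$\mathbb P(\|\Gamma-z\|_2\le8\varepsilon\sqrt n)\le e^{32n}\,\mathbb Ee^{-\|\Gamma-z\|_2^2/(2\varepsilon^2)}\le e^{32n}\Big(\frac{A\varepsilon}{2\tau\theta}\Big)^r.$$
A union bound and (9) yield
$$\frac34\le4^ne^{32n}N_\varepsilon(K)\Big(\frac A{2\theta}\,\varepsilon^{m/(m+1)}\Big)^r.$$
Since $r\le n$, the lemma follows. ∎

*Proof of Proposition 3.1.* The two lemmas give
$$\operatorname{cub}_{\varepsilon/2}K\ge\operatorname{gr}_\theta K-\frac n{m+1}-\frac{(C+2\log4)n}{\log(1/\varepsilon)}.$$
Choose $m$ large, and then $\varepsilon$ small. ∎

We will bound Gaussian rank from below using Riesz products.

**Lemma 3.4.** *Let $Y$ be a $K$-valued random vector. Let $u=(u_p)_{p\in P}$ be a finite family of mean-zero random variables on the same space, with $|u_p|\le b$. Suppose that $P$ is partitioned into $L$ classes, each indexing a jointly independent family. Then*
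$$\operatorname{gr}_{\theta/(2bL)}K\ge\operatorname{rk}_\theta\mathbb E[Yu^T].$$

*Proof.* Let the classes be $P_1,\dots,P_L$. For fixed $\xi\in\mathbb R^P$, put
$$Y'(\xi)=\mathbb E\Big[Y\cdot\frac1L\sum_{l=1}^L\prod_{p\in P_l}\big(1+\operatorname{sign}(\xi_p)u_p/b\big)\Big].$$
Each product is nonnegative and has mean one, so $Y'(\xi)\in K$. Expanding the products gives $\mathbb E_\xi[Y'\xi^T]=\frac\kappa{bL}\mathbb E[Yu^T]$. ∎

The last lemma is needed only for complex scalars. Identify $\mathbb C^n$ with $\mathbb R^{[n]\times[2]}$.

**Lemma 3.5.** *For $t,\eta>0$ there is $t'>0$ with the following property. If $K\subseteq[-1,1]^{[n]\times[2]}$ is nonempty, compact and convex, and $iK=K$, then some set $S\times[2]$ with $2|S|\ge\operatorname{cub}_tK-\eta n$ is $t'$-shattered.*

*Proof.* We may assume that $v=\operatorname{cub}_tK>0$, so $t\le1$. By (8), choose $Y$ such that $M=\mathbb E[Y\xi^T]$ has $\operatorname{rk}_{t/2}M\ge v$.

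The $K$-valued map $\frac12(Y(\xi)+iY(\xi'))$ has linear part $M'(\xi,\xi')=\frac12(M\xi+iM\xi')$. This is complex linear in $\xi+i\xi'$. As real matrices, $M'M'^T\ge\frac14MM^T$. So $M'$ has at least $r=\lceil v/2\rceil$ complex singular values that are at least $t/4$.

The sum of the principal $r\times r$ minors of $M'M'^*$ is therefore at least $(t/4)^{2r}$. One of them, indexed by a set $S_0$, is at least $2^{-n}(t/4)^{2n}$.

The eigenvalues of this submatrix have sum at most $n$. If $l$ of them are below $\theta^2$, its determinant is at most $\theta^{2l}e^n$. For a sufficiently small $\theta=\theta(t,\eta)$, it follows that $l\le\eta n/8$. Hence
$$\operatorname{gr}_\theta(\pi_{S_0\times[2]}K)\ge2r-\eta n/4.$$
Proposition 3.1 gives $t'=t'(t,\eta)$ and a $t'$-shattered subset of $S_0\times[2]$ omitting at most $\eta n/2$ coordinates. Discard the partners of the omitted coordinates as well. ∎

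## 4. The local formula

In this section $\rho$ may be any compatible metric on $Q$ induced by a norm on $X^*$. Then $\operatorname{Map}(F,\delta,\sigma)$ is compact and convex. It contains the constant map at a fixed point. Define
$$K_{\mathbf x}(F,\delta,\sigma)=\{(\varphi(a)(x_j))_{a,j}:\varphi\in\operatorname{Map}(F,\delta,\sigma)\}\subseteq[-1,1]^{[d]\times[k]}.$$
Let $c_t(\mathbf x)$ be the rate of $\operatorname{cub}_tK_{\mathbf x}$, and put $c(\mathbf x)=\sup_{t>0}c_t(\mathbf x)$.

**Proposition 4.1.** $c(\mathbf x)=D(Q,\mathbf x)=\Delta(Q,\mathbf x)$.

We prove three inequalities in a cycle.

### Step 1: $c(\mathbf x)\le D(Q,\mathbf x)$

Fix $t$. Choose $F_n\uparrow G$, $\delta_n\downarrow0$, $\nu_n\to\infty$, and $t$-shattered sets $S_n$ for $K_{\mathbf x}(F_n,\delta_n,\sigma_{\nu_n})$ with
$$|S_n|/d_{\nu_n}\ge c_t(\mathbf x)-1/n.$$
For each $s\in\{\pm1\}^{S_n}$, extended by zero, choose $\varphi_s\in\operatorname{Map}(F_n,\delta_n,\sigma_{\nu_n})$ lying over the corresponding vertex of the cube. Then
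$$(\varphi_s(a)-\varphi_{-s}(a))(x_j)=2t\,s(a,j)\qquad((a,j)\in S_n).$$
Take $s$ and $a$ independently and uniformly, and put $s^a(g,j)=s(a\cdot g,j)$. Let $\lambda_n$ be the law of $(\varphi_s(a),\varphi_{-s}(a),s^a)$, and let $\lambda$ be a weak limit point.

Replacing $a$ by $\sigma(h)a$ preserves $\lambda_n$. The distance between the resulting triple and the $h$-translate of the original one tends to zero in probability. So $\lambda$ is invariant.

By (4), the $\lambda_n$-integral of the continuous function
$$|s_p|\,\big|(q^+-q^-)(x_p)-2ts_p\big|$$
tends to zero. This gives (a). On any fixed finite subset of $G$, the map $g\mapsto a\cdot g$ is injective with probability tending to one. This gives (b).

Finally, $\lambda_n$ has intensity $|S_n|/d_{\nu_n}$, so $\lambda$ has intensity at least $c_t(\mathbf x)$.

### Step 2: $D(Q,\mathbf x)\le\Delta(Q,\mathbf x)$

Let $(q^+,q^-,s)$ have an invariant interpolating law at scale $t$, with support $S$ and intensity $\iota$. We will couple it with an i.i.d. Gaussian field so that the correlation operator is a positive multiple of an average of projections.

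We use the mass transport identity
$$\sum_j\sum_pf((e,j),p)=\sum_j\sum_pf(p,(e,j)).$$
It holds for every diagonally invariant $f\ge0$ on $(G\times[k])^2$, by the substitution $g\mapsto g^{-1}$.

Let $\gamma,\gamma'$ be i.i.d. standard Gaussian fields on $G\times[k]$, independent of each other and of the triple. Put $\xi_p=s_p|\gamma_p|$ on $S$, and $\xi_p=\gamma_p$ off $S$. By (b), $\xi$ is i.i.d. standard Gaussian given $S$. Define
$$Y_p=\tfrac12(q^+-q^-)(x_p),\qquad M_S(p,p')=\mathbb E[Y_p\xi_{p'}\mid S].$$
The columns of $M_S$ indexed outside $S$ vanish. By (a) and (b),
$$M_S(p,p')=\kappa t\,\mathbf 1_{p=p'}\qquad(p\in S).\tag{10}$$
Every row has $\ell^2$-norm at most $1$, by Bessel's inequality. Mass transport applied to $\mathbb EM_S(p,p')^2$ shows that almost surely every column is in $\ell^2$.

Let $P_S$ be the projection onto the closed span of the columns. It depends measurably and equivariantly on $S$. By (10), every column $v$ satisfies
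$$\sum_{p'}M_S(p,p')v(p')=\kappa t\,v(p)\quad\text{for all }p.$$
Since the rows are in $\ell^2$, this identity extends to the closed span of the columns. Thus, entrywise,
$$M_SP_S=\kappa tP_S.\tag{11}$$

Let $R_S$ be the projection onto $\ell^2(S)$. By (10), no nonzero vector in $\ell^2(S)$ is orthogonal to all the columns. So the partial isometry $U_S$ in the polar decomposition of $P_SR_S$ satisfies $U_S^*U_S=R_S$ and $U_SU_S^*\le P_S$.

Put $\overline P=\mathbb EP_S$, an equivariant positive contraction. Mass transport applied to $\mathbb EU_S(p,p')^2$ gives
$$\operatorname{tr}_G\overline P\ge\operatorname{tr}_G\mathbb E[U_SU_S^*]=\operatorname{tr}_G\mathbb ER_S=\iota.$$

Now set
$$\zeta=P_S\xi+(1-P_S)\gamma',$$
each coordinate being an $L^2$-convergent series. Given $S$, this is a centered Gaussian field with identity covariance. Hence $\zeta$ is i.i.d. standard Gaussian. The joint law of $(q^+,q^-,\zeta)$ is invariant, and (11) gives
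$$\mathbb E[Y_p\zeta_{p'}]=\kappa t\,\overline P(p,p').$$

By convexity, the conditional expectations $\Phi^\pm(\zeta)=\mathbb E[q^\pm\mid\zeta]$ take values in $Q$. They are equivariant. The Gaussian shift $(\mathbb R^k)^G$ is isomorphic to $\Omega$, so
$$\Phi(\zeta)=\tfrac12\big(\Phi^+(\zeta)+\Phi^-(-\zeta)\big)$$
is a Bernoulli map.

The equivariant contraction $f\mapsto(\mathbb E[f\zeta_{p'}])_{p'}$ sends $T_\Phi x_p$ to the $p$-th column of $\kappa t\overline P$. Consequently
$$\Delta(Q,\mathbf x)\ge\dim_G\overline{\operatorname{ran}\overline P}\ge\operatorname{tr}_G\overline P\ge\iota.$$

### Step 3: $\Delta(Q,\mathbf x)\le c(\mathbf x)$

Fix a Bernoulli map $\Phi$. Write $T=T_\Phi$ and $V=\overline{\operatorname{span}}\{Tx_p\}$, and let $0<r<\dim_GV$. We show that $c(\mathbf x)\ge r$.

*Constants.* By (6), choose $J$ with $\sum_{j\le J}\|P_Vu_j\|^2>r$. Approximate $P_Vu_j$ by $Tz_j$, where $z_j=\sum_{g,l}b^j_{g,l}\,gx_l$ is a finite sum. Put
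$$A=\sum_{j\le J}\langle Tz_j,u_j\rangle,\qquad A'=\sum_{j\le J}\|Tz_j\|^2.$$
Both numbers can be made arbitrarily close to $\sum_{j\le J}\|P_Vu_j\|^2$. We can therefore fix the $z_j$ and $\theta>0$ so that
$$A-\theta k>\sqrt{rA'}>0.\tag{12}$$
Let $W\ni e$ be a finite symmetric set containing the coordinates on which $u_1,\dots,u_J$ depend. Put
$$\beta=\sum_{j,g,l}|b^j_{g,l}|,\qquad b=\max_{j\le J}\sup|u_j|,\qquad L=J|W|^2.$$
Now fix arbitrary $F$ and $\delta$. None of the constants above depends on them.

*Random microstates.* Let $\omega$ be uniform on $[0,1]^{[d]}$. We claim that there is an asymptotically equivariant sequence of random maps $\varphi_\omega\in\operatorname{Map}(F,\delta,\sigma)$ such that
$$\frac1d\sum_a\mathbb E[f(\varphi_\omega(a))u(\omega^a)]\longrightarrow\mathbb E[f(\Phi)u]\tag{13}$$
for all $f\in C(Q)$ and $u\in\{1,u_1,\dots,u_J\}$.

This is the standard construction for Bernoulli factors. Choose Borel maps $\Psi_n:\Omega\to Q$ that depend on finitely many coordinates and converge to $\Phi$ in probability. For fixed $n$, take $\varphi_\omega(a)=\Psi_n(\omega^a)$.

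Considering good points shows that, as $\nu\to\infty$, the left side of (13) tends to $\mathbb E[f(\Psi_n)u]$. Likewise, the mean-square equivariance error at $g$ tends to $\mathbb E\rho(\Psi_n\circ g,g\Psi_n)^2$. As $n\to\infty$, these limits tend to $\mathbb E[f(\Phi)u]$ and $0$. Since $G$ is countable and $C(Q)$ is separable, letting $n$ grow sufficiently slowly with $\nu$ gives (13) and asymptotic equivariance.

The event $\varphi_\omega\notin\operatorname{Map}(F,\delta,\sigma)$ then has probability tending to zero. On this event, replace $\varphi_\omega$ by the constant map at a fixed point. This proves the claim.

*Test functions.* Let $R$ be the set of $W^3$-good points. For $(a,j)\in R\times[J]$, put $u_{a,j}(\omega)=u_j(\omega^a)$. This variable has mean zero and depends only on the coordinates in $a\cdot W$.

Suppose that $a,a'\in R$ and that $a\cdot W$ meets $a'\cdot W$. Goodness gives $a'=a\cdot g$ for some $g\in W^2$, and $a'\cdot w=a\cdot(gw)$ for $w\in W$. Hence
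$$\mathbb E[u_{a,j}u_{a',l}]=\langle u_j,gu_l\rangle.$$
This has two consequences.

First, each window meets at most $L$ of the indexed windows, including itself. Greedy colouring partitions $R\times[J]$ into $L$ classes with pairwise disjoint windows. Each class is therefore jointly independent.

Second, by (5), the Gram matrix of $(u_{a,j})$ has nonnegative entries and row sums at most $1$. Its norm is at most $1$, so for every square-integrable $f$,
$$\sum_{a,j}\mathbb E[fu_{a,j}]^2\le\mathbb Ef^2.\tag{14}$$

*The rank estimate.* Put $Y=(\varphi_\omega(a)(x_l))_{a,l}\in K_{\mathbf x}(F,\delta,\sigma)$ and $M=\mathbb E[Yu^T]$, where $u=(u_{a,j})$. Define $B:\mathbb R^{[d]\times[k]}\to\mathbb R^{R\times[J]}$ by
$$(By)(a,j)=\sum_{g,l}b^j_{g,l}\,y(a\cdot g,l).$$
Then $\|B\|\le\beta$. By (4),
$$\frac1d\sum_{a\in R,\,j\le J}\mathbb E\,|(BY)(a,j)-\varphi_\omega(a)(z_j)|^2\to0.$$

The square matrix $BM$ has rank at most $kd$. By (13), $\operatorname{tr}(BM)/d\to A$. Apply (14) to each variable $(BY)(a,j)-\mathbb E\Phi(z_j)$, and use (13) again. This gives
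$$\limsup\|BM\|_{HS}^2/d\le A'.$$
Now (7) and (12) imply $\operatorname{rk}_\theta(BM)\ge rd$ for all large $\nu$. Hence $\operatorname{rk}_{\theta/\beta}M\ge rd$, and Lemma 3.4 gives
$$\operatorname{gr}_{\theta/(2\beta bL)}K_{\mathbf x}(F,\delta,\sigma)\ge rd.$$

The threshold is independent of $F$ and $\delta$. Proposition 3.1 therefore gives, for each $\eta>0$, a $t>0$ with $c_t(\mathbf x)\ge r-\eta k$. Thus $c(\mathbf x)\ge r$, completing the proof of Proposition 4.1. ∎

## 5. Proof of Theorem B

Continuity of $\dim_G$ along increasing unions and Proposition 4.1 give
$$\Delta(Q)=\sup_{\mathbf x}\Delta(Q,\mathbf x)=D(Q)=\sup_{\mathbf x}c(\mathbf x).$$

**Lower bound for mean dimension.** As in [BS], we combine a multi-affine map with Lebesgue's covering lemma. That lemma says that a finite open cover of $[-1,1]^S$, no member of which meets two opposite faces, has order at least $|S|$.

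Fix $\mathbf x$ and $t$. Let $\mathcal U$ be a finite open cover of $Q$ on whose members each function $q\mapsto q(x_j)$ has oscillation less than $2t$. Suppose that $S$ is $t$-shattered for $K_{\mathbf x}(F,\delta,\sigma)$, and choose $\varphi_s$ over the vertices as in Step 1. The map
$$v\longmapsto\sum_{s\in\{\pm1\}^S}\Big(\prod_{p\in S}\frac{1+s_pv_p}2\Big)\varphi_s$$
is continuous from $[-1,1]^S$ into $\operatorname{Map}(F,\delta,\sigma)$. Its $S$-coordinates equal $tv$ plus a constant.

Every open refinement of $\mathcal U^d|_{\operatorname{Map}}$ thus pulls back to a cover to which Lebesgue's lemma applies. So it has order at least $|S|$. It follows that $\operatorname{mdim}_\Sigma(Q)\ge c_t(\mathbf x)$, and hence $\operatorname{mdim}_\Sigma(Q)\ge\Delta(Q)$.

**Upper bound for metric mean dimension.** Use the metric (2). Given $0<\varepsilon<1$, let $k\ge1$ be least with $2^{1-(k+1)^2}\le\varepsilon/2$. Put $\mathbf y=(y_1,\dots,y_k)$. Then $k=O(\sqrt{\log(1/\varepsilon)})$ as $\varepsilon\to0$.

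A $(\rho_\infty,\varepsilon)$-separated set of microstates maps injectively to an $\varepsilon$-separated subset of $K_{\mathbf y}$. By Lemma 3.2,
$$h^\varepsilon_\Sigma(Q,\rho)\le k\log4+c_{\varepsilon/2}(\mathbf y)\log(4/\varepsilon)\le k\log4+\Delta(Q)\log(4/\varepsilon).$$
Together with (3) and the lower bound, this proves the dimension identities.

**The equivalences.** Conditions 3, 4 and 5 each say that $\Delta(Q)>0$. They imply condition 2 by the formula for $h^\varepsilon_\Sigma$, and condition 2 implies condition 1.

Finally, suppose that $h_\Sigma(Q)>0$. There are $\varepsilon\in(0,1)$ and $\lambda>0$ with the following property. For every $F,\delta$ and infinitely many $\nu$, the set $\operatorname{Map}(F,\delta,\sigma)$ contains at least $e^{\lambda d}$ points that are $(\rho_2,\varepsilon)$-separated.

Choose $k$ and $\mathbf y$ as above. Since
$$\rho(q,q')^2\le\sum_{j\le k}(q-q')(y_j)^2+\varepsilon^2/4,$$
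the images of these points in $K_{\mathbf y}$ have pairwise Euclidean distances at least $\varepsilon\sqrt d/2$.

Sudakov's inequality (see [Pi]) states that
$$\mathbb E\max_{y\in E}\langle y,\xi\rangle\ge c_0b\sqrt{\log|E|}$$
whenever the finite set $E$ has pairwise Euclidean distances at least $b$. Here $c_0>0$ is absolute.

Let $Y(\xi)$ be a maximizer among our images, and put $M=\mathbb E[Y\xi^T]$. Then $\operatorname{tr}M\ge ad$, where $a=c_0\varepsilon\sqrt\lambda/2$. Also $\|M\|_{HS}^2\le kd$. By (7),
$$\operatorname{gr}_{a/(2k)}K_{\mathbf y}\ge a^2d/(4k).$$
Proposition 3.1 gives $c(\mathbf y)>0$, so $\Delta(Q)>0$. ∎

## 6. Amenable groups and the proof of Theorem A

Let $G$ be amenable and let $Q=B_{X^*}$. Call $I\subseteq G\times[k]$ an *$\ell_1$-set* for $\mathbf x$ if $(x_p)_{p\in I}$ is equivalent to the $\ell_1$ basis.

Fix a tempered left Følner sequence $(F_n)$. The pointwise ergodic theorem holds along it [Lin]. Define
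$$\operatorname{dens}I=\lim_n|I\cap(F_n^{-1}\times[k])|/|F_n|$$
when the limit exists.

**Proposition 6.1.** *If $X$ is real, $D(Q,\mathbf x)$ is the supremum of the densities of $\ell_1$-sets for $\mathbf x$.*

*If $X$ and the action are complex, put $\mathbf x^{\mathbb C}=(x_1,ix_1,\dots,x_k,ix_k)$. Then $D(Q,\mathbf x^{\mathbb C})$, computed in the underlying real space, is twice the supremum of the densities of complex $\ell_1$-sets for $\mathbf x$.*

Here the complex and real dual balls are identified by taking real parts.

*Proof.* First let $X$ be real. By (1), the support of an invariant interpolating law is almost surely an $\ell_1$-set. By the ergodic theorem, its density exists almost surely and has expectation equal to the intensity. Some realization therefore has density at least the intensity.

Conversely, let $I$ be an $\ell_1$-set that has a density, with lower constant $t$. Choose uniform signs $s$ on $I\cap(F_n^{-1}\times[k])$, extended by zero. By Hahn–Banach there is $q_s\in Q$ with $q_s(x_p)=ts_p$ on this set. The law of $(q_s,-q_s,s)$ satisfies (a) and (b).

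These conditions are preserved by translations, convex combinations and weak limits. Average the translates of this law over $F_n$, and take a limit point. The result is an invariant interpolating law of intensity $\operatorname{dens}I$.

Now let $X$ be complex. A set $I$ is a complex $\ell_1$-set for $\mathbf x$ exactly when $I\times[2]$ is a real $\ell_1$-set for $\mathbf x^{\mathbb C}$. So $D(Q,\mathbf x^{\mathbb C})\ge2\operatorname{dens}I$.

For the reverse inequality, define $\rho$ by (2) using complex functionals and complex moduli. Then $\operatorname{Map}$, and hence $K_{\mathbf x^{\mathbb C}}$, is invariant under multiplication by $i$. Given $t$ and $\eta$, run Step 1 with the shattered sets supplied by Lemma 3.5. This produces an invariant interpolating law at scale $t'$, of intensity at least $c_t(\mathbf x^{\mathbb C})-\eta k$. By construction, its support almost surely has the form $I\times[2]$.

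As in the real case, some realization is a complex $\ell_1$-set with
$$2\operatorname{dens}I\ge c_t(\mathbf x^{\mathbb C})-\eta k.$$
Let $t,\eta\to0$ and apply Proposition 4.1. ∎

Combining Proposition 6.1 with Theorem B gives the density formula for $\operatorname{mdim}(B_{X^*})$ over every countably infinite amenable group. If the orbits of a tuple span a dense real subspace, then $\Delta(Q,\mathbf x)=\Delta(Q)$, so that tuple suffices.

Theorem A is the case $G=\mathbb Z$ and $F_n=[-n,n]$, since rescaling the vectors does not change their $\ell_1$-sets. Its last assertion follows from the density formula and [KL1, Theorem 3.5]. ∎

**Remark.** For nonamenable $G$, interpolating laws cannot be replaced by plain $\ell_1$-sets. Let $Z_0$ be a compact metrizable $G$-space with no invariant probability measure, and let $X=C(Z_0\times\{\pm1\}^G)$. The whole orbit of a coordinate function is isometrically the real $\ell_1$ basis. However, for any Bernoulli map $\Phi$ into $B_{X^*}$, the expected total variation measure $\mathbb E|\Phi|$ is invariant and hence zero. So the dual ball has zero sofic entropy and mean dimension.

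## 7. Proof of Theorem C

### Part 1

Take $X=C(Z)$ and $Q=\mathcal M(Z)$. By disintegration, Bernoulli maps correspond to joinings of invariant measures on $Z$ with $\Omega$, through
$$\lambda=\int\Phi(\omega)\otimes\delta_\omega\,d\omega.$$
Constant maps correspond to product joinings. By Theorem B, we must show that $V=\overline{T_\Phi C(Z)}$ has infinite dimension whenever $\Phi$ is nonconstant.

Choose $f\in C(Z)$ with $\|f\|\le1$, and a bounded mean-zero function $u$ on $\Omega$ depending on a finite set $W$ of coordinates, such that
$$a:=\int fu\,d\lambda\ne0.$$
Put $H=fu\in L^2(\lambda)$. We claim that $\langle H,gH\rangle\ge a^2/2$ for infinitely many $g$.

Otherwise, for every $N$ we could choose $g_1,\dots,g_N$ with $\langle g_lH,g_mH\rangle<a^2/2$ whenever $l\ne m$. Each $g_lH$ has mean $a$, so
$$a^2\le\Big\|\frac1N\sum_lg_lH\Big\|^2\le\frac{\|H\|^2}N+\frac{a^2}2.$$
This is false for large $N$.

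For $g\notin WW^{-1}$, the function $w_g=u\cdot gu$ has mean zero, and
$$\langle H,gH\rangle=\langle T_\Phi(f\cdot gf),w_g\rangle\le\|P_Vw_g\|.$$
Hence $\sum_{g\notin WW^{-1}}\|P_Vw_g\|^2=\infty$.

Now consider the family $(hw_g)$, indexed by $h\in G$ and $g\notin WW^{-1}$. If $\langle hw_g,h'w_{g'}\rangle\ne0$, then both $h'W$ and $h'g'W$ meet $hW\cup hgW$. Otherwise one of the four factors would have mean zero and be independent of the other three.

Each row of the Gram matrix therefore has at most $(2|W|^2)^2$ nonzero entries. All entries are bounded by $\|u\|_\infty^4$. So the Gram matrix is a bounded operator, and (6) gives $\dim_GV=\infty$.

Finally, $Z$ embeds equivariantly in $\mathcal M(Z)$. If $h_{\Sigma'}(Z)>0$ for some $\Sigma'$, then $h_{\Sigma'}(\mathcal M(Z))>0$, so a nonconstant Bernoulli map exists. ∎

### Part 2

We give a topological variant of Bowen's inverse limit construction [Bo1]. We use his theorem [Bo2] that all nontrivial Bernoulli shifts over a nonamenable group factor onto each other.

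Let $p_n=2^{-n}$, and let $\mu_n$ be the Bernoulli measure on $\{0,1\}^G$ in which a coordinate equals $1$ with probability $p_n$. Choose measurable factor maps $\pi_n$ from $\mu_{n+1}$ to $\mu_n$.

*Continuous approximations.* For each $n$ and $\eta>0$, there are a finite nonempty $W\subseteq G$ and a continuous equivariant self-map $f$ of $\{0,1\}^G$ such that:

- $f(0)=0$;
- every configuration $f(\omega)$ has at most $2p_n|W|$ ones in $W$;
- $\mu_{n+1}\{f(\omega)(e)\ne\pi_n(\omega)(e)\}<\eta$.

Indeed, let $e_W$ erase every $1$ lying in a translate $gW$ that contains more than $2p_n|W|$ ones. By Hoeffding's inequality, it changes the identity coordinate with $\mu_n$-probability at most $|W|e^{-2p_n^2|W|}$. Choose $W$ to make this less than $\eta/2$.

Next choose a continuous equivariant map $b$ that agrees with $\pi_n$ on the coordinates $W^{-1}W$ with probability greater than $1-\eta/2$. We can require $b(0)=0$, because the all-zero pattern on a large window has arbitrarily small probability. Then $f=e_W\circ b$ works.

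Choose such maps $f_n$, with sets $W_n$, inductively so that
$$\mu_{n+1}\{f_1\cdots f_n(\omega)(e)\ne\pi_1\cdots\pi_n(\omega)(e)\}<1/4.\tag{15}$$
This is possible because the inequality at the previous stage is strict, and $f_1\cdots f_{n-1}(\cdot)(e)$ depends on finitely many coordinates. Define
$$Z=\{(z_n)_{n\ge1}\in(\{0,1\}^G)^{\mathbb N}:z_n=f_n(z_{n+1})\text{ for all }n\}.$$
This compact $G$-space has the fixed point $0$.

*The induced action has infinite mean dimension.* Take $\omega\sim\mu_{m+1}$. Put $z_n=f_n\cdots f_m(\omega)$ for $n\le m$, and $z_n=0$ for $n>m$. Put $\omega'=\pi_1\cdots\pi_m(\omega)$.

As $m\to\infty$, any limit point of the laws of $((z_n),\omega')$ is an invariant measure on $Z\times\{0,1\}^G$ with second marginal $\mu_1$. By (15), the event $z_1(e)\ne\omega'(e)$ has probability at most $1/4$ under this measure. Under a product measure it would have probability $1/2$.

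Since $\mu_1$ is a factor of $\Omega$, disintegration gives a nonconstant Bernoulli map into $\mathcal M(Z)$. By Part 1, $\operatorname{mdim}_\Sigma(\mathcal M(Z))=\infty$.

*The action on $Z$ has zero entropy.* Fix a compatible metric $\rho\le1$ and $\varepsilon>0$. The coordinate $z_m$ continuously determines $z_1,\dots,z_m$. So for every large $m$ there is a finite $E\supseteq W_m$ such that $z_m|_E$ determines $z$ to within $\varepsilon/2$.

Let $0<\eta<\min(p_m,\varepsilon^2/4)$. Associate to a microstate $\varphi$ the word $w_\varphi(a)=\varphi(a)_m(e)$. If $F$ is large and $\delta$ is small, every $\varphi\in\operatorname{Map}(F,\delta,\sigma)$ satisfies
$$\varphi(a)_m(g)=w_\varphi(a\cdot g)\qquad(g\in E)$$
for all but $\eta d$ points $a$.

Two microstates with the same word are therefore at $\rho_2$-distance at most $(\varepsilon^2/4+2\eta)^{1/2}<\varepsilon$. Summing over $a$ and $g\in W_m$ shows that each word has at most $(2p_m+\eta)d\le3p_md$ ones.

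For $m\ge3$, there are at most $e^{d\mathsf H(3p_m)}$ such words, where $\mathsf H$ is the binary entropy function. The entropy at $\rho_2$-scale $\varepsilon$ is thus at most $\mathsf H(3p_m)$ for every large $m$. Hence $h_\Sigma(Z)\le0$, and the fixed point gives equality. ∎
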